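\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Erq}{{\E_q}^r}
\newcommand{\e}{\epsilon}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\Min}{Min}

\title[A map back to the extremal ideal]{Symbolic powers and integral closures via a map back to the extremal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

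\begin{document}

\begin{abstract}
Chau, Duval, Faridi, Holleben, Morey and \c{S}ega proved that the symbolic powers and the integral closures of the powers of a square-free monomial ideal are generated by the images of those of an extremal ideal under a ring homomorphism $\psi_I$. We give one short proof of both statements. For each monomial $f$ we write down a substitution in the opposite direction which, followed by $\psi_I$, takes $f$ to a divisor of $f$. The theorem then follows from the elementary fact that a ring homomorphism taking one square-free monomial ideal into another does the same to their symbolic powers and to the integral closures of their powers.
\end{abstract}

\maketitle

\section{\bf Introduction}

Symbolic powers and integral closures of powers are hard to compute, even for square-free monomial ideals. It is therefore useful that all such ideals with a given number $q$ of generators are governed by a single one, the {\it extremal ideal} $\E_q$ (Definition~\ref{d:extremal}). Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff \cite{Lr} introduced $\E_q$, together with a ring homomorphism $\psi_I$ (Definition~\ref{d:psi}) that takes the generators of $\E_q$ to those of a given ideal $I$. The purpose of this note is to give a simpler proof of the following result of Chau, Duval, Faridi, Holleben, Morey and \c{S}ega \cite[Theorem~1]{CDFHMS}.

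\begin{introtheorem}[Theorem~\ref{t:main}]\label{t:intro}
Let $R$ be a polynomial ring over a field, and let $I\subseteq R$ be an ideal whose minimal generators are $q\ge1$ square-free monomials. For every $r\ge1$,
\[
\overline{I^r}=\psi_I(\overline{\Erq})R \qand I^{(r)}=\psi_I({\E_q}^{(r)})R.
\]
\end{introtheorem}

This theorem underlies the uniform bounds in \cite{CDFHMS} on Betti numbers, resurgence, and symbolic and integral defects. The only earlier proof we know is the original one, which treats the two equalities by unrelated methods.

\subsubsection*{\bf Integral closure:}
In \cite[Section~3]{CDFHMS}, the map $\psi_I$ is factored into two maps. The first sets some variables equal to $1$, and is handled one variable at a time with the Newton polyhedron. The second replaces the remaining variables by square-free monomials with disjoint supports, and is handled by quoting an earlier result on such substitutions.

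\subsubsection*{\bf Symbolic powers:}
In \cite[Sections~2 and~4]{CDFHMS}, it is shown that $\psi_I$ preserves least common multiples, and hence intersections of monomial ideals. The irredundant irreducible decomposition of $I^r$ is then derived from that of $\Erq$, and the components at the minimal primes are compared. General results on extending symbolic powers along flat homomorphisms are available \cite{GHMN,BH}, but $\psi_I$ is usually not flat.

\medskip

Our proof uses none of these steps. In both equalities the inclusion $\supseteq$ is formal: it holds simply because $\psi_I(\E_q)\subseteq I$ (Lemma~\ref{l:persistence}). The new observation is that {\it the inclusion $\subseteq$ follows from the same formal fact, applied to a map going the other way}. For each monomial $f\in R$ we give a ring homomorphism $\varphi_f$ such that
\[
\varphi_f(I)\subseteq\E_q \qand \psi_I(\varphi_f(f)) \text{ divides } f
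\]
(Lemma~\ref{l:back}). If $f$ lies in $\overline{I^r}$ or in $I^{(r)}$, then $\varphi_f(f)$ lies in the corresponding ideal for $\E_q$, and $f$ is a multiple of its image under $\psi_I$. Besides the two lemmas, which are proved in full, we use only the textbook facts that $\overline{I^r}$ is a monomial ideal and that $I^{(r)}$ is the intersection of the $r$-th powers of the minimal primes of $I$.

We claim no novelty for Lemma~\ref{l:persistence}. Its first part is the persistence of integral closure \cite[Remark~1.1.3]{HS}, and its second part is an easy case of the principle that order of vanishing does not drop under pullback. The choice made in defining $\varphi_f$ is also familiar, from weighted set cover problems: among sets that cover the same elements, keep only a cheapest one.

Section~\ref{s:maps} defines $\E_q$ and $\psi_I$ and constructs $\varphi_f$. Section~\ref{s:main} proves Theorem~\ref{t:intro}.

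\section{\bf The maps $\psi_I$ and $\varphi_f$}\label{s:maps}

Throughout, $\sfk$ is any field, $R=\sfk[x_1,\dots,x_n]$, and $I\subseteq R$ is minimally generated by square-free monomials $m_1,\dots,m_q$ with $q\ge1$. The letter $A$ always denotes a nonempty subset of $[q]=\{1,\dots,q\}$. The next two definitions come from \cite{Lr}, and we use the notation of \cite{CDFHMS}.

\begin{definition}[{\bf Extremal ideals}]\label{d:extremal}
Let $S_{[q]}$ be the polynomial ring over $\sfk$ with one variable $y_A$ for each $A$. The {\bf $q$-extremal ideal} is
\[
\E_q=(\e_1,\dots,\e_q)\subseteq S_{[q]},\quad\text{where}\quad \e_j=\prod_{A\ni j}y_A .
\]
\end{definition}

\begin{definition}[{\bf The homomorphism $\psi_I$}]\label{d:psi}
Let $\theta_I(A)$ be the set of variables of $R$ that divide $m_j$ for every $j\in A$ and for no other $j$. The $\sfk$-algebra homomorphism $\psi_I\colon S_{[q]}\to R$ is given by
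\[
\psi_I(y_A)=\prod_{x\in\theta_I(A)}x,
\]
an empty product being $1$.
\end{definition}

The sets $\theta_I(A)$ are pairwise disjoint, and those with $j\in A$ together consist of exactly the variables dividing $m_j$. As $m_j$ is square-free, this gives $\psi_I(\e_j)=m_j$. In particular,
\begin{equation}\label{e:psi}
\psi_I(\E_q)\subseteq I .
\end{equation}

We now construct the map in the opposite direction.

\begin{lemma}[{\bf The homomorphism $\varphi_f$}]\label{l:back}
Assume $I\ne R$. For every monomial $f\in R$ there is a $\sfk$-algebra homomorphism $\varphi_f\colon R\to S_{[q]}$ such that
\begin{enumerate}
\item $\varphi_f(I)\subseteq\E_q$;
\item $\psi_I(\varphi_f(f))$ divides $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A=\{A\colon\theta_I(A)\ne\emptyset\}$ and $z=\prod_{A\notin\A}y_A$, so that $\psi_I(z)=1$. For each $A\in\A$, choose a variable $x_A\in\theta_I(A)$ whose exponent in $f$ is smallest, and call this exponent $c_A$. Define
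\[
\varphi_f(x_A)=zy_A\quad\text{for }A\in\A, \qand \varphi_f(x)=1\quad\text{for all other variables }x.
\]

For (1), note that $x_A\mid m_j$ exactly when $j\in A$, so
\[
\varphi_f(m_j)=\prod_{A\in\A,\ A\ni j}(zy_A).
\]
This product is nonempty because $m_j\ne1$. Hence it is divisible by every $y_A$ with $j\in A$, since those with $A\notin\A$ divide $z$. Thus $\e_j\mid\varphi_f(m_j)$ for every $j$.

For (2), we have
\[
\psi_I(\varphi_f(f))=\prod_{A\in\A}\psi_I(zy_A)^{c_A}=\prod_{A\in\A}\ \prod_{x\in\theta_I(A)}x^{c_A}.
\]
This divides $f$, because the sets $\theta_I(A)$ are disjoint and each $x\in\theta_I(A)$ has exponent at least $c_A$ in $f$.
\end{proof}

\begin{example}\label{ex:back}
Let $I=(x_1x_2x_3,\ x_1x_2x_4,\ x_3x_4)$ and $f=x_1^2x_2x_3x_4$. Writing $12$ for $\{1,2\}$ and so on, the nonempty sets $\theta_I(A)$ are
\[
\theta_I(12)=\{x_1,x_2\},\quad \theta_I(13)=\{x_3\},\quad \theta_I(23)=\{x_4\}.
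\]
So $z=y_1y_2y_3y_{123}$, and $\varphi_f$ sends $x_1,x_2,x_3,x_4$ to $1,\ zy_{12},\ zy_{13},\ zy_{23}$. For instance, $\varphi_f(m_1)=z^2y_{12}y_{13}$ is a multiple of $\e_1=y_1y_{12}y_{13}y_{123}$. Moreover
\[
\varphi_f(f)=z^3y_{12}y_{13}y_{23} \qand \psi_I(\varphi_f(f))=x_1x_2x_3x_4,
\]
and the latter divides $f$.
\end{example}

\section{\bf Integral closures and symbolic powers via $\varphi_f$}\label{s:main}

Let $J$ be an ideal in a polynomial ring $T$ over $\sfk$. Its {\bf integral closure} $\overline J$ consists of the elements $g\in T$ that satisfy an equation
\begin{equation}\label{e:integral}
g^s+a_1g^{s-1}+\dots+a_s=0\quad\text{with } s\ge1 \text{ and } a_i\in J^i .
\end{equation}
If $J$ is a monomial ideal, then so is $\overline J$ \cite[Proposition~1.4.2]{HS}.

The {\bf $r$-th symbolic power} of $J$ is $J^{(r)}=\bigcap_{P\in\Min(J)}(J^rT_P\cap T)$, where $\Min(J)$ is the set of minimal primes of $J$. If $J$ is a square-free monomial ideal, then these primes are generated by variables and
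\begin{equation}\label{e:symbolic}
J^{(r)}=\bigcap_{P\in\Min(J)}P^r
\end{equation}
\cite[Section~1.3 and Proposition~1.4.4]{HH}. In particular, $J^{(r)}$ is then a monomial ideal.

\begin{lemma}[{\bf Persistence}]\label{l:persistence}
Let $\varphi\colon T\to T'$ be a homomorphism of polynomial rings over $\sfk$, let $J\subseteq T$ and $K\subseteq T'$ be ideals with $\varphi(J)\subseteq K$, and let $r\ge1$. Then
\begin{enumerate}
\item $\varphi(\overline{J^r})\subseteq\overline{K^r}$;
\item $\varphi(J^{(r)})\subseteq K^{(r)}$ if $J$ and $K$ are square-free monomial ideals.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), since $\varphi(J^{ri})\subseteq K^{ri}$ for all $i$, applying $\varphi$ to an equation \eqref{e:integral} for $g$ over $J^r$ gives such an equation for $\varphi(g)$ over $K^r$.

For (2), let $Q\in\Min(K)$. The prime ideal $\varphi^{-1}(Q)$ contains $J$, so it contains some $P\in\Min(J)$. By \eqref{e:symbolic}, $\varphi(J^{(r)})\subseteq\varphi(P^r)\subseteq Q^r$. Now intersect over all $Q$.
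\end{proof}

The main theorem follows by applying Lemma~\ref{l:persistence} once in each direction.

\begin{theorem}[{\bf $\psi_I$ preserves integral closures and symbolic powers}]\label{t:main}
For every $r\ge1$,
\[
\overline{I^r}=\psi_I(\overline{\Erq})R \qand I^{(r)}=\psi_I({\E_q}^{(r)})R.
\]
\end{theorem}

\begin{proof}
If $I=R$, then $\psi_I(\e_1^r)=m_1^r=1$ and all four ideals equal $R$. So assume $I\neq R$. Let $F$ denote either of the operations $J\mapsto\overline{J^r}$ and $J\mapsto J^{(r)}$.

By \eqref{e:psi} and Lemma~\ref{l:persistence}, $\psi_I(F(\E_q))R\subseteq F(I)$.

Conversely, let $f$ be a monomial in $F(I)$. By Lemma~\ref{l:back}(1) and Lemma~\ref{l:persistence}, $\varphi_f(f)\in F(\E_q)$. By Lemma~\ref{l:back}(2), $f$ is a multiple of $\psi_I(\varphi_f(f))$, so $f\in\psi_I(F(\E_q))R$. Since $F(I)$ is generated by monomials, $F(I)\subseteq\psi_I(F(\E_q))R$.
\end{proof}

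\begin{remark}\label{r:general}
For $I\ne R$, the proof gives $F(I)=\psi_I(F(\E_q))R$ for every rule $F$ that assigns a monomial ideal $F(J)\subseteq T$ to each square-free monomial ideal $J\subseteq T$, in such a way that $\varphi(J)\subseteq K$ implies $\varphi(F(J))\subseteq F(K)$ for all $\sfk$-algebra homomorphisms $\varphi$. Sums, products and intersections of such rules are clearly again such rules, and so are their integral closures, by Lemma~\ref{l:persistence}(1) with $r=1$. For example, for all $a,b,c\ge1$,
\[
\overline{I^{a}+I^{(b)}I^{(c)}}=\psi_I\Big(\overline{{\E_q}^{a}+{\E_q}^{(b)}{\E_q}^{(c)}}\Big)R .
\]
\end{remark}

\end{document}
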